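# A Short Proof of Strong Secrecy for MIMO Wiretap Channels with Arbitrarily Varying Eavesdropper Channel States

Claude

*Autonomous unpublished manuscript*

## Abstract

In this work, the MIMO wiretap channel is revisited in which the eavesdropper is noiseless, has a limited number of antennas, and has channel states that are *unknown* and *arbitrarily varying*. He and Yener showed that a single coding scheme provides *strong secrecy* against all such eavesdroppers. A short proof of their theorem is given here. The scheme is an ordinary Gaussian channel code with artificial noise, whose codewords are relabeled by a random affine map that is sent in the clear. The leakage is bounded by Jensen's inequality, the Cauchy–Schwarz inequality and one Gaussian integral. The bound involves only the dimension and the energy of the eavesdropper's signal, so it is the same for every state sequence. No quantization of channel states, concentration over codebooks, or correlation elimination is needed. The rate is at least the one stated by He and Yener, and the leakage decays exponentially for every message distribution.

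## I. INTRODUCTION

Shannon [1] initiated the study of secrecy against an adversary with unlimited computing power. Wyner [2] and Csiszár and Körner [3] showed that noise in the adversary's channel can take the place of a shared key. Their codes are designed for a known eavesdropper channel, and a silent eavesdropper has no reason to supply this knowledge.

For multiple antennas, He and Yener [4] replaced this knowledge with a bound on the number of eavesdropper antennas. Using the artificial noise of Goel and Negi [5], they proved that one encoder can protect a message against every sequence of eavesdropper channel matrices, at a rate that is optimal in secure degrees of freedom (s.d.o.f.).

Their proof first bounds a variational distance on average over truncated Gaussian codebooks. It then quantizes the state sequences and applies Ahlswede's correlation elimination [6] to select a small family of codebooks that is good for all quantized sequences. Finally, it extends the bound to the remaining sequences by continuity and converts it to mutual information. Much of this work goes into making one selection succeed for a continuum of eavesdroppers.

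A separate line of work builds wiretap codes from ordinary channel codes and universal hash functions [7]–[13]. The hash function is specified by a random seed, which may be public and may be reused.

The contribution of this work is to show that a scheme of the latter kind proves the theorem of [4] directly. The seed is short enough to be transmitted, so no good seeds have to be selected. It then suffices to bound the leakage for one state sequence at a time, and we give a closed-form bound that does not depend on the sequence. Apart from elementary inequalities, the proof uses only Shannon's coding theorem for the scalar Gaussian channel. The hashing scheme and the reuse of its seed are not new, and Section VI identifies what is borrowed.

Section II gives the model and Section III the results. The main theorem is proved in Section IV, with one integral evaluated in Appendix A. Section V, on which that proof does not depend, sharpens the rate. Section VI compares the argument with earlier work, and Section VII concludes.

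## II. SYSTEM MODEL

The transmitter, the receiver and the eavesdropper have $N_T$, $N_R$ and $N_E\ge1$ antennas. At time $i$, the receiver and the eavesdropper observe

$$\mathbf Y(i)=\mathbf H\mathbf X(i)+\mathbf Z(i),\qquad \tilde{\mathbf Y}(i)=\tilde{\mathbf H}(i)\mathbf X(i). \tag{1}$$

The complex matrix $\mathbf H$ is fixed, known and of full rank. The noise vectors $\mathbf Z(i)$ are i.i.d. $\mathcal{CN}(0,\mathbf I)$. The sequence of $N_E\times N_T$ matrices $\tilde{\mathbf H}(1),\dots,\tilde{\mathbf H}(n)$ is arbitrary, and only the eavesdropper knows it. As in [4], we index this sequence by $\gamma$ and write $\tilde{\mathbf Y}^n_\gamma$ for the resulting observation.

The transmitter computes $\mathbf X^n$ from a uniform message $W$ and local randomness, by a rule that does not depend on $\gamma$. It shares no randomness with the receiver, whose estimate is $\hat W$. The power constraint is $\mathrm E\|\mathbf X^n\|^2\le n\bar P$; Remark 2 shows that the expectation can be dropped. A rate $R_s$ is *achievable* if there is a sequence of such codes with

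$$\frac1nH(W)\to R_s,\qquad \Pr(\hat W\ne W)\to0,\qquad \sup_\gamma I(W;\tilde{\mathbf Y}^n_\gamma)\to0. \tag{2}$$

The last condition is strong secrecy, uniformly over the state sequences. By averaging, it covers random states drawn independently of the transmission. The secrecy capacity $C_s$ is the supremum of achievable rates, and the s.d.o.f. is $\limsup_{\bar P\to\infty}C_s/\log_2\bar P$.

## III. MAIN RESULTS

Let $N=\min\{N_T,N_R\}$, and let $s_1\ge\dots\ge s_N>0$ be the singular values of $\mathbf H$. Put $P=\max\{\bar P-N,0\}$, $C(x)=\log_2(1+x)$, and

$$R_0=\sum_{a=1}^{N}C\left(\frac{s_a^2P}{(s_a^2+1)N}\right). \tag{3}$$

*Theorem 1:* Every rate $R_s$ with

$$0\le R_s<R_0-N_E\,C(P/N_E) \tag{4}$$

is achievable. Moreover, for some $c>0$ and all large $n$, the codes satisfy $I(W;\tilde{\mathbf Y}^n_\gamma)\le e^{-cn}$ for every $\gamma$ and every distribution of $W$ on the message set.

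*Remark 1:* Theorem 1 of [4] asserts achievability for $0\le R_s<\max\{R_0-N_EC(P),0\}$. It follows from (4), since $C(P/N_E)\le C(P)$. The statement in [4] has a factor $\frac12$ in the definition of $C$, while its proof does not. We prove the stronger version, without that factor. □

*Corollary 1 (He and Yener [4]):* The s.d.o.f. equals $\max\{N-N_E,0\}$.

The eavesdropper's mutual information computed inside the proof of [4], in its equations (293)–(294), corresponds to the penalty $N_EC(P/N)$. This is smaller than the penalty stated there. The present scheme attains it as well.

*Theorem 2:* Theorem 1 remains true with $N_EC(P/N)$ in place of $N_EC(P/N_E)$.

Theorem 1 and Corollary 1 are proved in Section IV, and Theorem 2 in Section V.

## IV. THE MIMO WIRETAP CHANNEL

We first reduce the channel to a standard form and describe the code. We then bound the leakage of one block and sum over the blocks. Information is measured in bits, and $\|\cdot\|$ is the Euclidean norm.

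### A. Channel Model Transformation

The reductions in this subsection are those of [4]. We may assume $P>0$ and $N_E<N$. Otherwise the range (4) is empty, because $R_0\le NC(P/N)$ and $xC(P/x)$ is nondecreasing in $x$.

By transmitting and receiving along the singular vectors of $\mathbf H$, we may take $\mathbf H=\mathrm{diag}(s_1,\dots,s_N)$. The eavesdropper's matrices then have size $N_E\times N$. Write $\tilde{\mathbf H}(i)=\mathbf T(i)\mathbf Q(i)$, where $\mathbf Q(i)$ has $N_E$ orthonormal rows whose span contains the rows of $\tilde{\mathbf H}(i)$. By data processing, it suffices to prove secrecy when the eavesdropper observes $\mathbf Q(i)\mathbf X(i)$.

The transmitter sends $\mathbf X(i)=\tilde{\mathbf X}(i)+\mathbf G(i)$, where $\tilde{\mathbf X}(i)$ is a code symbol and the $\mathbf G(i)$ are i.i.d. $\mathcal{CN}(0,\mathbf I_N)$ artificial noise. The receiver then sees $N$ independent scalar Gaussian channels, with gains $s_a$ and noise variances $1+s_a^2$. The eavesdropper sees

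$$\mathbf Q(i)\tilde{\mathbf X}(i)+\mathbf Q(i)\mathbf G(i),\qquad\text{where }\ \mathbf Q(i)\mathbf G(i)\sim\mathcal{CN}(0,\mathbf I_{N_E}). \tag{5}$$

### B. Codebook Construction

Shannon's theorem [14, Theorem 9.1.1] states that a complex Gaussian channel with signal-to-noise ratio $x$ admits codes of any rate below $C(x)$ in which every codeword meets the power constraint and the maximal error probability tends to zero. Apply it to each of the $N$ scalar channels with power $P/N$, and take the product code.

For any $0<R<R_0$ and all large $m$, this gives $2^k$ codewords $x_u\in\mathbb C^{N\times m}$, where $k=\lfloor mR\rfloor$, with maximal error probability $\epsilon_m\to0$. Each row of $x_u$ has energy at most $mP/N$, so $\|x_u\|^2\le mP$. We index the codewords by the field $\mathbb F=\mathrm{GF}(2^k)$, whose elements we identify with $k$-bit strings.

Let $p=P/N_E$ and $R_E=N_EC(p)$. Given $R_s$ satisfying (4), fix $R<R_0$, $\rho\in(0,1]$ and a positive integer $t$ such that

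$$R_s<\frac{t}{t+2}\left(R-R_E-\rho N_E\log_2e\right). \tag{6}$$

For total length $n$, put

$$m=\left\lfloor \frac{n}{t+2}\right\rfloor,\qquad \ell=\left\lceil m(R_E+\rho N_E\log_2e)\right\rceil. \tag{7}$$

By (6), $t(k-\ell)\ge nR_s$ for large $n$. Let the message $W$ consist of $\lceil nR_s\rceil$ bits. Pad it with zeros and split it into pieces $W_1,\dots,W_t$ of $k-\ell$ bits each.

*Encoder:* Draw $A,B$ uniformly from $\mathbb F$ and $J_1,\dots,J_t$ uniformly from $\{0,1\}^\ell$, all independently. Regard the concatenation $(W_b,J_b)$ as an element of $\mathbb F$, and set

$$U_b=A\cdot(W_b,J_b)+B,\qquad b=1,\dots,t. \tag{8}$$

Send the $t+2$ codewords indexed by $A,B,U_1,\dots,U_t$, with artificial noise added. Remain silent in any leftover channel uses.

*Decoder:* Decode the $t+2$ indices. If $A\neq0$, solve (8) for each $W_b$.

The error probability is at most $(t+2)\epsilon_m+2^{-k}$, which tends to zero because $t$ is fixed. The average power is at most $P+N=\bar P$. Only secrecy remains to be shown.

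### C. Leakage of One Block

Let $q$ denote the density of $\mathcal{CN}(0,(1+p)\mathbf I_d)$. The following two lemmas hold for any dimension $d\geq 1$, any $p\ge0$ and any $\rho\in(0,1]$.

*Lemma 1:* If $f$ is the density of $\mathcal{CN}(v,\mathbf I_d)$ and $\|v\|^2\le dp$, then

$$\int f\cdot(f/q)^\rho\le(1+p)^{\rho d}\,e^{\rho^2d/2}. \tag{9}$$

*Proof:* This is a Gaussian integral, evaluated in Appendix A. ∎

*Lemma 2:* Let $v:\mathbb F\to\mathbb C^d$ be any map with $\|v(u)\|^2\le dp$ for all $u$. Let $W\in\{0,1\}^{k-\ell}$ have any distribution, let $J\in\{0,1\}^\ell$ and $A,B\in\mathbb F$ be uniform, and let $G\sim\mathcal{CN}(0,\mathbf I_d)$, all independent. Put

$$U=A\cdot(W,J)+B,\qquad \tilde Y=v(U)+G.$$

If $L:=2^\ell\ge(1+p)^de^{\rho d}$, then

$$I(W;\tilde Y\mid A,B)\le\frac3\rho\,e^{-\rho^2d/4}. \tag{10}$$

*Proof:* Let $f_u$ be the density of $\mathcal{CN}(v(u),\mathbf I_d)$. Since $B$ is uniform, $U$ is uniform and independent of $(A,W,J,G)$. In particular, $\tilde Y$ has density $\bar f=2^{-k}\sum_uf_u$. Given $(W,A,B)$, its density is

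$$F=\frac1L\sum_{j\in\{0,1\}^\ell}f_{A\cdot(W,j)+B}.$$

Condition now on $(W,J,U,G)$. This determines $\tilde Y$ and leaves $A$ uniform. For $j\ne J$, the index

$$A\cdot(W,j)+B=U+A\cdot\big((W,j)-(W,J)\big)$$

is therefore uniform on $\mathbb F$. For $j=J$ it equals $U$. Hence

$$\mathrm E\big[F(\tilde Y)\mid W,J,U,G\big]\le\bar f(\tilde Y)+f_U(\tilde Y)/L. \tag{11}$$

With all densities evaluated at $\tilde Y$, we obtain

$$(\ln2)\,I(W;\tilde Y\mid A,B)\le\mathrm E\ln\frac{F}{\bar f} \tag{12}$$

$$\le\mathrm E\ln\left(1+\frac{f_U}{L\bar f}\right) \tag{13}$$

$$\le\frac2\rho\,\mathrm E\left[\left(\frac{f_U}{Lq}\right)^{\rho/2}\left(\frac q{\bar f}\right)^{\rho/2}\right] \tag{14}$$

$$\le\frac2\rho\left(\mathrm E\left[\left(\frac{f_U}{Lq}\right)^{\rho}\right]\ \mathrm E\left[\left(\frac q{\bar f}\right)^{\rho}\right]\right)^{1/2}. \tag{15}$$

In (12), the right side exceeds the left by the average divergence of the law of $\tilde Y$ given $(A,B)$ from $\bar f$. Step (13) is Jensen's inequality with (11). Step (14) uses $\ln(1+x)\le\frac1s\ln(1+x^s)\le x^s/s$ with $s=\rho/2$. Step (15) is the Cauchy–Schwarz inequality.

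By Lemma 1, applied for each value of $U$, the first expectation in (15) is at most

$$L^{-\rho}(1+p)^{\rho d}e^{\rho^2d/2}\le e^{-\rho^2d/2}.$$

The second is at most $(\mathrm E[q/\bar f])^\rho=1$, because $\tilde Y$ has density $\bar f$. Since $2/\ln2<3$, (10) follows. ∎

### D. Arbitrarily Varying Eavesdropper Channel

Fix any state sequence $\gamma$, and let $d=mN_E$. Consider the block that carries $U_b$, and denote the eavesdropper's matrices in it by $\mathbf Q_b(1),\dots,\mathbf Q_b(m)$. By (5), the observation in this block is $\tilde Y_b=v_b(U_b)+G_b$, where $G_b\sim\mathcal{CN}(0,\mathbf I_d)$ and

$$v_b(u)=\big(\mathbf Q_b(1)x_u(1),\dots,\mathbf Q_b(m)x_u(m)\big). \tag{16}$$

The rows of each $\mathbf Q_b(i)$ are orthonormal, so $\|v_b(u)\|^2\le\|x_u\|^2\le mP=dp$. By (7), $2^\ell\ge(1+p)^de^{\rho d}$. Lemma 2 therefore applies to every block.

Reveal $(A,B)$ to the eavesdropper. This pair is independent of $W$, and once it is known the first two blocks contribute only independent noise. Given $(W,A,B)$, the observations $\tilde Y_1,\dots,\tilde Y_t$ are independent, and the law of $\tilde Y_b$ depends on $W$ only through $W_b$. Thus, for any distribution of $W$,

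$$\begin{aligned}
I(W;\tilde{\mathbf Y}^n_\gamma)&\le I(W;\tilde Y_1,\dots,\tilde Y_t\mid A,B)\\
&\le\sum_{b=1}^t\left[h(\tilde Y_b\mid A,B)-h(\tilde Y_b\mid W_b,A,B)\right]\\
&=\sum_{b=1}^tI(W_b;\tilde Y_b\mid A,B)\ \le\ \frac{3t}{\rho}\,e^{-\rho^2N_Em/4}.
\end{aligned} \tag{17}$$

The last expression does not depend on $\gamma$. It decays exponentially in $n$, since $t$ and $\rho$ are fixed. This proves Theorem 1. ∎

*Remark 2:* The power constraint can be enforced for every transmission. Since (4) is strict, the code may be built with some $P'<P$. The event $\|\mathbf X^n\|^2>n\bar P$ then has exponentially small probability by the Chernoff bound, uniformly over the codewords. Let the transmitter remain silent on this event. The error probability grows by at most the probability of the event. The new observation is a function of the old one and the indicator of the event, so the leakage grows by at most the entropy of that indicator, which is exponentially small. □

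### E. Converse for Corollary 1

For $N_E<N$, the right side of (4) is $(N-N_E)\log_2\bar P+O(1)$, which gives achievability. For the converse, as in [4], let the eavesdropper read the first $\min\{N_E,N_T\}$ input coordinates in the basis of right singular vectors of $\mathbf H$. Given these coordinates, only the subchannels $a>N_E$ carry information to the receiver. Fano's inequality and (2) give

$$nR_s-o(n)\le I(W;\mathbf Y^n)\le I(W;\tilde{\mathbf Y}^n)+I(\mathbf X^n;\mathbf Y^n\mid\tilde{\mathbf Y}^n)\le o(1)+n\sum_{N_E<a\le N}C(s_a^2\bar P).$$

Hence the s.d.o.f. is at most $\max\{N-N_E,0\}$. ∎

## V. EXTENSION TO THE SHARPER RATE

Section IV-D allowed the eavesdropper to collect all the energy of a codeword. When $R$ is close to $R_0$, it can collect noticeably more than the fraction $N_E/N$ only from exponentially few of the codewords. We again assume $P>0$ and $N_E<N$, since otherwise the range in Theorem 2 is empty.

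*Lemma 3:* For every $\eta>0$ there is $\kappa>0$, depending only on $\eta$, $P$ and $\mathbf H$, with the following property. For any code as in Section IV-B and any map $v$ of the form (16), the set

$$\mathcal B=\{u:\|v(u)\|^2>mN_E(P/N+2\eta)\}$$

is empty or satisfies $(1-\epsilon_m)\log_2|\mathcal B|\le m(R_0-\kappa)+1$.

*Proof:* See Appendix B. ∎

To prove Theorem 2, choose $\eta>0$ so that $R_s<R_0-N_EC(p)$ with $p=P/N+2\eta$. Use the scheme of Section IV-B with this $p$, and with $R_0-\kappa<R<R_0$. By Lemma 3, in each block the fraction $\beta=|\mathcal B|/2^k$ is exponentially small in $m$, uniformly in $\gamma$.

Let $v'$ equal $v_b$ outside $\mathcal B$ and $0$ on $\mathcal B$, and put $\tilde Y'=v'(U_b)+G_b$. Let $T$ equal $U_b$ if $U_b\in\mathcal B$, and an erasure symbol otherwise. Then $\tilde Y_b$ is a function of $(\tilde Y',T)$, and Lemma 2 applies to $v'$. Since $U_b$ is uniform,

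$$I(W_b;\tilde Y_b\mid A,B)\le I(W_b;\tilde Y'\mid A,B)+H(T)\le\frac3\rho e^{-\rho^2d/4}+h_2(\beta)+k\beta,$$

where $h_2$ is the binary entropy function. All three terms are exponentially small. Summing over the blocks as in (17) proves Theorem 2. ∎

## VI. DISCUSSION

### A. Methods of Proving Strong Secrecy

Both [4] and this work draw a codebook at random from a family and announce the choice over the main channel. In [4], the ensemble is continuous and its members cannot be named in finitely many bits. A small subfamily must be extracted, and it must be good for all states simultaneously. This is the reason for the quantization, concentration and continuity arguments.

Here the whole family consists of the $2^{2k}$ affine relabelings of one code. Naming a member takes two codewords, and reuse makes this cost negligible. The average over the family is then the actual leakage bound of a single stochastic encoder, so a bound for each $\gamma$ finishes the proof. No particular value of $(A,B)$ is claimed to be good for all $\gamma$. Like the codebook index in [4], the seed is drawn independently of the states, as the model provides.

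It is observed in [4, Section VI-A] that applying the method of Maurer and Wolf [15] to a weakly secure code does not give uniform convergence. That issue does not arise here, because no weakly secure code is used and (10) is a finite-length bound.

### B. Comparison with Related Work

- References [8]–[11]: Placing a universal hash function [7] in front of a channel code is due to Hayashi [8], Hayashi and Matsumoto [9], and Bellare, Tessaro and Vardy [10]. Steps (11)–(13) are the standard collision argument; a close form appears in the proof of Tyagi and Vardy [11, Lemma 4]. The fractional power in (14) is Hayashi's device [8]. Seed recycling is from [10].

- References [12] and [13]: These are the closest in technique. Kubischta, Pavlicek and Karmakar [12] use a finite-field hash family to obtain secrecy for all message distributions, including over Gaussian and fading channels. Wiese and Boche [13] transmit and reuse a seed, with a bound of the type (17). These works, like [11], take the statistics of the eavesdropper's channel as known and estimate a smoothed information measure on a typical set. Steps (14)–(15) and Lemma 1 replace the smoothing by a closed form in dimension and energy alone. We are not aware of an earlier derivation of the theorem of [4] by hashing.

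- References [16]–[19]: Chou [16] combines hashing with polar codes for arbitrarily varying eavesdroppers with finite alphabets and finitely many states. The stronger soft-covering lemma of Goldfeld, Cuff and Permuter [17] permits a union bound over exponentially many eavesdroppers. Used in the present model, it would still require a version for continuous outputs, a quantization of the states and a continuity estimate. References [18] and [19] treat compound MIMO channels, in which the eavesdropper's matrix stays fixed.

- Reference [20]: Polyanskiy and Verdú show that quadratic forms of the codewords of a near-capacity Gaussian code behave like those of white noise. Lemma 3 is an elementary statement of this kind.

## VII. CONCLUSION

We have derived the achievability theorem of He and Yener from Shannon's coding theorem and a single leakage inequality. The inequality uses only the dimension and the energy of the eavesdropper's signal, so arbitrary variation of the channel needs no separate treatment. The resulting scheme is explicit apart from the underlying channel code, and its leakage is exponentially small for every message distribution.

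## APPENDIX A
## PROOF OF LEMMA 1

Put $\lambda=\rho/(1+p)$. At the point $v+g$,

$$\rho\ln\frac fq=\rho d\ln(1+p)+\lambda\left(\|v\|^2+2\,\mathrm{Re}\langle v,g\rangle-p\|g\|^2\right).$$

Completing the square gives $\pi^{-d}\int e^{-\alpha\|g\|^2+2\mathrm{Re}\langle z,g\rangle}dg=\alpha^{-d}e^{\|z\|^2/\alpha}$ for $\alpha>0$. Take $\alpha=1+\lambda p$ and $z=\lambda v$. Then

$$\begin{aligned}
\ln\int f\cdot(f/q)^\rho-\rho d\ln(1+p)&=\lambda\|v\|^2+\frac{\lambda^2\|v\|^2}{1+\lambda p}-d\ln(1+\lambda p)\\
&\le d\left[\lambda p-\ln(1+\lambda p)+\lambda^2p\right]\\
&\le\frac{d\lambda^2(p^2+2p)}2\ \le\ \frac{d\rho^2}2.
\end{aligned}$$

The three inequalities use $\|v\|^2\le dp$, then $x-\ln(1+x)\le x^2/2$ for $x\geq0$, and then $p^2+2p\le(1+p)^2$. ∎

## APPENDIX B
## PROOF OF LEMMA 3

Let $\Gamma=\mathrm{diag}\big(s_a/\sqrt{1+s_a^2}\big)$ and $K_0=(P/N)\mathbf I$. On positive semidefinite matrices $K$, define $\Phi(K)=\log_2\det(\mathbf I+\Gamma K\Gamma)$. This function is strictly concave, $\Phi(K_0)=R_0$, and its gradient $D$ at $K_0$ is diagonal with positive entries. Hence

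$$\Delta(K)=R_0+\mathrm{trace}\big(D(K-K_0)\big)-\Phi(K)$$

is convex and nonnegative, and vanishes only at $K_0$. Let $\kappa>0$ be its minimum on the compact set $\{K\succeq0:\|K-K_0\|_{\rm op}=\eta\}$, where $\|\cdot\|_{\rm op}$ is the operator norm. For every $K\succeq0$,

$$\Delta(K)\ge\kappa\left(\|K-K_0\|_{\rm op}/\eta-1\right). \tag{18}$$

This is trivial if $\|K-K_0\|_{\rm op}\le\eta$. Otherwise it follows from convexity along the segment from $K_0$ to $K$.

Suppose $\mathcal B$ is nonempty. Let $U'$ be uniform on $\mathcal B$, and put $K(i)=\mathrm E[x_{U'}(i)x_{U'}(i)^H]$. By the definition of $\mathcal B$,

$$mN_E(P/N+2\eta)<\sum_{i=1}^m\mathrm{trace}\big(\mathbf Q(i)K(i)\mathbf Q(i)^H\big)\le N_E\sum_{i=1}^m\left(P/N+\|K(i)-K_0\|_{\rm op}\right).$$

Together with (18), this gives $\sum_i\Delta(K(i))\ge m\kappa$. Each row of each codeword has energy at most $mP/N$, so $\sum_i\mathrm{trace}(D(K(i)-K_0))\le0$. Therefore $\sum_i\Phi(K(i))\le m(R_0-\kappa)$.

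When $x_{U'}$ is sent, the receiver recovers $U'$ with error probability at most $\epsilon_m$. Fano's inequality and the Gaussian maximum entropy bound give

$$(1-\epsilon_m)\log_2|\mathcal B|-1\le I(U';\mathbf Y^m)\le\sum_{i=1}^m\Phi(K(i))\le m(R_0-\kappa).$$

This is the claimed bound. ∎
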